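# Analyticity in Triangular Operator Algebras

Claude

*Autonomous unpublished manuscript*

An analytic algebra is an algebra of the form
$$H^\infty(\alpha)=\{a\in\mathfrak M : \operatorname{sp}_\alpha(a)\subseteq[0,\infty)\},$$
where $\alpha$ is a flow (a $\sigma$-weakly continuous one-parameter automorphism group) on a von Neumann algebra $\mathfrak M$ and $\operatorname{sp}_\alpha$ is the Arveson spectrum. The same definition applies to flows on C\*-algebras. The basic examples are the classical Hardy algebra and the algebra $T_n$ of upper triangular matrices. If the flow has a faithful invariant normal state, then $H^\infty(\alpha)$ is a maximal subdiagonal algebra in Arveson's sense [A, KT, LM].

Most triangular algebras are given without a flow. Muhly, Saito and Solel [MSS1] represented the maximal subdiagonal algebras containing a Cartan masa by orderings of measured equivalence relations. They showed that the algebra is analytic exactly when a real cocycle defines the ordering. Strongly maximal triangular AF (TAF) algebras have a parallel description, with continuous cocycles [V]. In both settings the cocycle may fail to exist, which leaves two questions:

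- Which intrinsic property of a weakly closed algebra is equivalent to analyticity?
- Can the analyticity of a limit algebra be recognized from its embeddings?

We answer the first question for every maximal subdiagonal algebra containing a Cartan masa, in any von Neumann algebra with separable predual. *The algebra is analytic if and only if its off-diagonal part is spanned by ideals $\mathfrak J$ with $\bigcap_n\mathfrak J^n=0$.* No amenability or finiteness is assumed. The condition is modelled on Krull's intersection property, which distinguishes the real-valued valuations from those of higher rank.

The answer to the second question depends on the topology. For the weak closure in a tracial representation, we give a necessary and sufficient counting condition on the embeddings. For the norm closure, we prove that no Borel condition can work: *the presentations of analytic triangular UHF algebras form a complete $\boldsymbol\Sigma^1_1$ set.*

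Earlier results concern particular kinds of cocycles or embeddings. Muhly, Saito and Solel [MSS2] related analyticity to cohomology, order types and the type of $\mathfrak M$. Solel and Ventura [SV] and Peters, Poon and Wagner [PPW] found strongly maximal TAF algebras which are not analytic. Coboundaries and integer-valued cocycles are studied in [PPW], and the latter also in [PP, KR]. The closest result to our first theorem is due to Ji [J], who identified the analytic algebras of *periodic* flows with the subdiagonal algebras of type 1, a class defined by a Beurling property of invariant subspaces. His theorem needs no Cartan masa.

Our starting point is the paper of Donsig and Hopenwasser [DH]. They proved that limits of order preserving embeddings are analytic. They also characterized the larger class of algebras spanned by their order preserving normalizers, and noted that it has non-analytic members. The algebras in our complexity theorem all lie in this larger class.

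**Summary of Paper.** Section 1 fixes notation. Section 2 extends Hölder's theorem on Archimedean groups to ordered Borel equivalence relations (Theorem 4). Section 3 deduces the characterization of analytic algebras (Theorem 5) and shows that the Cartan hypothesis cannot be omitted. The counting condition is obtained in Section 4 (Theorem 7). Section 5 records an exact dual criterion for norm-closed algebras, which involves a transfinite closure (Proposition 8). Section 6 shows that no Borel criterion can replace it (Theorem 11).

## 1 Preliminaries

**Ordered Relations.** Let $R$ be a Borel equivalence relation with countable classes on a standard Borel space $X$. A *graph* is a Borel subset of $R$ on which both coordinate maps are injective. By the Lusin–Novikov theorem, $R$ is a countable union of graphs. In particular, quantifying over the points of a class preserves Borel sets.

An *ordering* of $R$ is a reflexive, transitive Borel relation $P$ with $P\cup P^{-1}=R$. Write $x\preceq y$ for $(x,y)\in P$, and $x\prec y$ for $(x,y)\in P_0=P\setminus P^{-1}$. Points with $x\preceq y\preceq x$ are *tied*. The elements of $P_0$ are *intervals*, and $[x,y]=\{z:x\preceq z\preceq y\}$. Intervals $(x_1,y_1),\dots,(x_r,y_r)$ form a *chain* of length $r$ in $[x,y]$ if
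$$x\preceq x_1\prec y_1\preceq x_2\prec y_2\preceq\dots\preceq x_r\prec y_r\preceq y .$$

A *cocycle* is a function $c:R\to\mathbb R$ with $c(x,z)=c(x,y)+c(y,z)$. It is *monotone* if $c\ge0$ on $P$. It *defines* $P$ if, in addition, $c>0$ on $P_0$.

**Weakly Closed Algebras.** In a von Neumann algebra, closures, spans and powers of ideals are taken in the $\sigma$-weak topology. Ideals are closed and two-sided.

Let $\mathfrak M$ have separable predual and a Cartan masa $\mathfrak D$, with normal expectation $\Phi$. By Feldman and Moore [FM], $\mathfrak D=L^\infty(X,\mu)$, where $\mu$ is quasi-invariant for a relation $R$ as above. Elements of $\mathfrak M$ are functions $a(x,y)$ on $R$, multiplied as matrices with a unimodular twist, and $\Phi$ is restriction to the diagonal. A subset of $R$ is null if its projection to $X$ is null. We discard invariant null sets freely.

The indicator of a graph $G$ is a normalizing partial isometry $v_G$. For Borel $F\subseteq R$, let $\mathfrak M(F)$ be the closed space of elements vanishing off $F$. The *support* of a subspace $\mathfrak N$ is the smallest $F$, modulo null sets, with $\mathfrak N\subseteq\mathfrak M(F)$. We do not assume that a bimodule is determined by its support. The following known fact (compare [CPZ]) is enough.

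**Lemma 1.** *If $\mathfrak N$ is a closed $\mathfrak D$-bimodule and $G$ is a graph in its support, then $v_G\in\mathfrak N$.*

*Proof.* Let $v=v_G$ and $a\in\mathfrak N$. By the Markov–Kakutani theorem, the closed convex hull of the elements $uav^*u^*$, for unitary $u\in\mathfrak D$, meets $\mathfrak D'\cap\mathfrak M=\mathfrak D$. Since $\Phi$ is constant on the hull, the hull contains $\Phi(av^*)$. As $ua(v^*u^*v)\in\mathfrak N$, we get $\Phi(av^*)v\in\mathfrak N$.

The set $\{d\in\mathfrak D:dv\in\mathfrak N\}$ is an ideal $p\mathfrak D$, with $p$ a projection. Since $|\Phi(av^*)(x)|=|a(x,y)|$ for $(x,y)\in G$, the hypothesis gives $p\ge vv^*$. ∎

A closed unital algebra $\mathfrak A\subseteq\mathfrak M$ is *subdiagonal* if $\mathfrak A+\mathfrak A^*$ is dense and a faithful normal expectation onto $\mathfrak A\cap\mathfrak A^*$ is multiplicative on $\mathfrak A$. It is *maximal subdiagonal* if it is maximal among such algebras with the same expectation.

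Every maximal subdiagonal algebra containing $\mathfrak D$ equals $\mathfrak M(P)$ for an ordering $P$ [MSS1]. Indeed, by Lemma 1 and density, its support $P$ is an ordering and its diagonal is $\mathfrak M(P\cap P^{-1})$. The expectation is then restriction to $P\cap P^{-1}$, which is multiplicative on all of $\mathfrak M(P)$. Its kernel in $\mathfrak A$ is the *off-diagonal part* $\mathfrak A_0=\mathfrak M(P_0)$.

**Limit Algebras.** A strongly maximal TAF algebra is a limit $\mathcal A=\varinjlim A_i$ of direct sums of $T_n$'s, under unital $*$-extendible embeddings which take matrix units to sums of matrix units [Po]. Let $X$ be the maximal ideal space of its diagonal. The matrix units of $\mathrm C^*(A_i)$ induce a compact equivalence relation $R_i$ on $X$ with finite classes. The union $R=\bigcup R_i$ has the inductive limit topology. The spectrum of $\mathcal A$ is an ordering $P$ of $R$ without ties. The algebra $\mathcal A$ is *analytic* if a continuous cocycle defines $P$.

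## 2 Archimedean Orderings

For a Borel set $E\subseteq P_0$ and $x\preceq y$, let $N_E(x,y)$ be the supremum of the lengths of chains of $E$-intervals in $[x,y]$.

**Definition.** The set $E$ is *sparse* if $N_E(x,y)<\infty$ whenever $x\preceq y$. The ordering $P$ is *Archimedean* if $P_0$ is a countable union of sparse Borel sets.

If a Borel cocycle $c$ defines $P$, then the sets $\{c\ge1/k\}$ are sparse, so $P$ is Archimedean. For the converse we must measure lengths in each class without choosing a base point. We first treat classes which can be cut into pieces.

A *partition* is a Borel equivalence relation $S\subseteq R$ whose classes, called *blocks*, are convex: a block containing $x$ and $y$ contains $[x,y]$. On an $R$-class $L$, the partition is

- *proper* if $L$ has more than one block;
- *discrete* if each $[x,y]\subseteq L$ meets only finitely many blocks;
- *thick* if some block in $L$ contains an interval.

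**Lemma 2.** *Suppose that some partition is proper and discrete on every class. Then for each sparse $E$ there is a monotone integer-valued Borel cocycle which is strictly positive on $E$.*

*Proof.* Let $B$ be a block and $y\in B$. If the class has a point below $B$, let $\ell(y)$ be the greatest length of a chain of $E$-intervals in $\{x\in B:x\preceq y\}$. Otherwise, by properness, the class has a point above $B$. In that case let $-\ell(y)$ be the greatest length of such a chain in $\{x\in B:y\preceq x\}$.

By sparseness, $\ell$ is finite, and it is bounded on each set $B\cap[x,y]$. It is nondecreasing on $B$, and $\ell(y)\ge\ell(x)+1$ if $(x,y)$ is an $E$-interval in $B$. Splitting each block into the level sets of $\ell$ therefore gives a discrete partition in which no block contains an $E$-interval.

For $x\preceq y$, let $c(x,y)$ be one less than the number of new blocks meeting $[x,y]$, and put $c(y,x)=-c(x,y)$. If $x\preceq y\preceq z$, the block of $y$ is the only one meeting both $[x,y]$ and $[y,z]$. Hence $c$ is a cocycle, and it has the required properties. ∎

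**Lemma 3.** *Suppose that $P$ is Archimedean and some partition is proper and thick on every class. Then some partition is proper and discrete on every class.*

*Proof.* Write $P_0=\bigcup E_k$ with each $E_k$ sparse. In each class, take the least $k$ for which a block contains an $E_k$-interval, and call such blocks *large*. A set $[x,y]$ meets at most $N_{E_k}(x,y)+2$ large blocks.

Take as new blocks the large blocks and the maximal convex subsets of their complement. This partition is Borel and discrete. It is proper because a large block is not the whole class. ∎

When no such partition presents itself, we shall find a group acting freely on a line. We then use Hölder's theorem in the following form [N, §2.2.4].

*If a group $\Gamma$ acts freely on the line by increasing homeomorphisms, there is an injective homomorphism $\rho:\Gamma\to\mathbb R$ such that, for every point $p$, $\rho(g)<\rho(g')$ if and only if $g(p)<g'(p)$.*

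**Theorem 4.** *Let $P_0=\bigcup_kE_k$, where each $E_k$ is a sparse Borel set. Then for each $k$ there is a monotone Borel cocycle which is strictly positive on $E_k$. If $\mu$ is a quasi-invariant probability measure, then a single Borel cocycle defines $P$ on an invariant conull set.*

*Proof.* We may treat countably many invariant Borel sets separately. By Lemmas 2 and 3, the first assertion holds on any such set which carries a proper partition that is discrete or thick. We remove countably many sets of this kind and then treat the remainder. Classes with no intervals can be ignored. Within each class $L$ we identify tied points.

*Step 1: endpoints and jumps.* If $L$ has a least element, that element and its complement form a proper discrete partition. The same holds for a greatest element. Remove these classes.

A *jump* is an interval with no point strictly inside. For a fixed $k$, put $x\preceq y$ in the same block when $[x,y]$ contains no jump belonging to $E_k$. This is a partition, and it is discrete because $E_k$ is sparse. It is proper on each class containing such a jump. Remove these classes, for every $k$.

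Each remaining class $L$ has the order type of $\mathbb Q$. Its Dedekind completion $\widehat L$ is a line.

*Step 2: the displacement maps.* Call $k$ *active* on $L$ if $L$ contains an $E_k$-interval. For active $k$ and $p\in\widehat L$, define
$$f_k(p)=\inf\{y:(x,y)\in E_k\text{ for some }x\in L\text{ with }x>p\}\in\widehat L\cup\{+\infty\}.$$
This map is nondecreasing. Moreover $f_k(p)>p$. Otherwise we could choose $E_k$-intervals $(x_j,y_j)$ with $p<x_{j+1}<y_{j+1}<x_j$ for every $j$, contrary to sparseness.

For $x,y\in L$, the relation $f_k(x)<y$ is Borel, since it says that $x<x'<y'<y$ for some $(x',y')\in E_k$. By density of $L$, the relations $f_k(x)>y$ and $f_k(x)=f_k(y)$ are also Borel.

*Step 3: reduction to homeomorphisms.* The level sets of $f_k$ on $L$ form a partition. It is proper: if $(x,y)\in E_k$ and $z<x$, then $f_k(z)\le y<f_k(y)$. Remove the classes on which it is thick. On the others, $f_k$ is strictly increasing on $L$. It is therefore strictly increasing and finite on $\widehat L$.

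For $F\subseteq\widehat L$, let $S_F$ put distinct points of $L$ in the same block when the closed segment between them misses $F$. Its blocks are convex. It is proper if $F$ is nonempty, and thick if $F$ is not dense.

Taking $F=f_k(L)$ gives a Borel partition, so we may remove the classes on which $f_k(L)$ is not dense. A strictly increasing map of a line with dense range is a homeomorphism. Thus every active $f_k$ is now a homeomorphism of $\widehat L$.

*Step 4: reduction to a free action.* Let $\Gamma_L$ be the group generated by the active $f_k$. Fix a word $g$ in these maps and their inverses. The relations $g(x)<y$ and $g(x)>y$ are Borel, by induction using the equivalences
$$\begin{aligned}
g(x)>y&\iff\text{some }z\in L\text{ satisfies }z>y\text{ and }g(x)\not<z,\\
g^{-1}(x)<y&\iff g(y)>x,\\
gg'(x)<y&\iff\text{some }z\in L\text{ satisfies }g'(x)<z\text{ and }g(z)<y.
\end{aligned}$$

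Let $F$ be the fixed point set of $g$. By compactness, the segment from $x$ to $y>x$ misses $F$ if and only if there are $x=z_0<\dots<z_r=y$ in $L$ such that, for each $j$, either $g(z_{j-1})>z_j$ or $g(z_j)<z_{j-1}$. Hence $S_F$ is Borel. It is proper and thick wherever $g$ has a fixed point but is not the identity. Remove those classes, for each of the countably many words. On every remaining class, $\Gamma_L$ acts freely.

*Step 5: the cocycle.* Every orbit of $\Gamma_L$ is dense. To see this, let $x<y$ in $L$. An interval strictly between $x$ and $y$ lies in some $E_k$, and then $f_k(x)<y$. For any $p$, the points $f_k^n(p)$ tend to $\pm\infty$ as $n\to\pm\infty$. So for some $n$,
$$f_k^n(p)\le x<f_k^{n+1}(p)\le f_k(x)<y.$$

Let $f$ be the first active $f_k$, and normalize Hölder's homomorphism by $\rho(f)=1$. The map $g(p)\mapsto\rho(g)$ is an order isomorphism from a dense orbit onto $\rho(\Gamma_L)$. This subgroup thus has no least positive element, so it is dense in $\mathbb R$. The map extends to an order isomorphism $\lambda:\widehat L\to\mathbb R$ with $\lambda\circ g=\lambda+\rho(g)$. Therefore
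$$c(x,y)=\sup\{\rho(g):g(x)<y\}=\lambda(y)-\lambda(x)$$
is a cocycle which defines the order on $L$. It is Borel, because
$$\rho(g)=\sup\{m/n:m\in\mathbb Z,\ n\ge1,\ f^m(x)<g^n(x)\}.$$
This cocycle serves for every $k$ on the remaining classes, and the first assertion follows.

For the second, let $c_k$ be the cocycle obtained for $E_k$. Let $\nu$ be a probability measure on $R$ with the null sets described in Section 1. Choose $\varepsilon_k>0$ with $\nu\{\varepsilon_k|c_k|>2^{-k}\}<2^{-k}$. By the Borel–Cantelli lemma and quasi-invariance, $\sum\varepsilon_kc_k$ converges on the restriction of $R$ to an invariant conull set. The sum defines $P$ there. ∎

## 3 An Intrinsic Characterization

**Definition.** A *Krull ideal* of $\mathfrak A$ is an ideal $\mathfrak J$ with $\bigcap_{n\ge1}\mathfrak J^n=0$.

**Theorem 5.** *Let $\mathfrak M$ have separable predual and a Cartan masa $\mathfrak D$. Let $\mathfrak A=\mathfrak M(P)$ for an ordering $P$; in particular, $\mathfrak A$ may be any maximal subdiagonal algebra containing $\mathfrak D$. The following are equivalent:*

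1. *$\mathfrak A=H^\infty(\alpha)$ for some flow $\alpha$ on $\mathfrak M$.*
2. *$\mathfrak A_0$ is the closed span of a family of Krull ideals of $\mathfrak A$.*
3. *$P$ is Archimedean on an invariant conull set.*
4. *A Borel cocycle defines $P$ on an invariant conull set.*

*Proof.* $(1\Rightarrow2)$ The fixed point algebra of $\alpha$ is $\mathfrak A\cap\mathfrak A^*$, which contains $\mathfrak D$. Hence $\alpha_t(v_G)v_G^*$ commutes with $\mathfrak D$, so $\alpha_t(v_G)\in\mathfrak Dv_G$. Also $\Phi\circ\alpha_t=\Phi$, by uniqueness of the normal expectation. Since
$$\mathfrak A_0=\{a:\Phi(av_G^*)=0\text{ for every graph }G\text{ disjoint from }P_0\},$$
the ideal $\mathfrak A_0$ is invariant under $\alpha$.

For $s>0$, put $\mathfrak J_s=\{a\in\mathfrak A_0:\operatorname{sp}_\alpha(a)\subseteq[s,\infty)\}$. Spectra add under multiplication, so $\mathfrak J_s$ is an ideal and $\mathfrak J_s^n\subseteq\mathfrak J_{ns}$. Thus $\mathfrak J_s$ is a Krull ideal.

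Choose $\kappa\in L^1(\mathbb R)$ whose Fourier transform equals $1$ near $0$. For $a\in\mathfrak A_0$ and $\delta>0$, set
$$a_\delta=\int\delta\kappa(\delta t)\,\alpha_t(a)\,dt\in\mathfrak A_0 .$$
Then $a-a_\delta\in\mathfrak J_s$ for some $s>0$. The $a_\delta$ are bounded, and $\|\alpha_t(a_\delta)-a_\delta\|\to0$ as $\delta\to0$, for each $t$. Every cluster point is therefore a fixed element of $\mathfrak A_0$, hence zero. So $a-a_\delta\to a$.

$(2\Rightarrow3)$ Let $\mathfrak J\subseteq\mathfrak A_0$ be a Krull ideal with support $E\subseteq P_0$. Write $E$ and $P$ as countable unions of graphs. The set $\{N_E\ge n\}$ is then covered by the supports of countably many products
$$v_{H_0}v_{G_1}v_{H_1}\cdots v_{G_n}v_{H_n},\qquad G_j\subseteq E,\quad H_j\subseteq P.$$
By Lemma 1, these products lie in $\mathfrak J^n$. Thus $\{N_E=\infty\}$ lies in the support of every $\mathfrak J^n$.

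If this set were not null, it would contain a non-null graph $G$. Lemma 1 would then give $0\ne v_G\in\bigcap\mathfrak J^n$. So $E$ is sparse on an invariant conull set. By (2), countably many such supports cover $P_0$ up to a null set.

$(3\Rightarrow4)$ This is Theorem 4.

$(4\Rightarrow1)$ This implication is in [MSS1]. The formula $\alpha_t(a)(x,y)=e^{itc(x,y)}a(x,y)$ defines a flow. Convolution with $\kappa\in L^1(\mathbb R)$ multiplies $a(x,y)$ by $\int\kappa(t)e^{itc(x,y)}dt$. Hence $H^\infty(\alpha)=\mathfrak M(\{c\ge0\})=\mathfrak A$. ∎

Solel [So] studied when an analytic algebra is a maximal closed subalgebra. Theorem 5 gives a converse in the presence of order preservation. Following [DH], call a normalizer with graph $G$ *order preserving* if $(x,y),(x',y')\in G$ and $x\prec x'$ imply $y\prec y'$.

**Corollary 6.** *Suppose that $\mathfrak A=\mathfrak M(P)$ is spanned by its order preserving normalizers and is a maximal closed subalgebra of $\mathfrak M$. Then $\mathfrak A$ is analytic.*

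*Proof.* Up to a null set, $P_0$ is a countable union of non-null order preserving graphs. Let $E$ be one of them. If $(x,y)\in E$, then $N_E(x,y)=1$, since a longer chain would have $x\prec x_2$ and $y_2\preceq y$.

For $x\preceq y\preceq z$ we have $N_E(x,z)\le N_E(x,y)+N_E(y,z)+1$. Hence finiteness of $N_E$ defines a partition $S\supseteq E$, and $P\cup S$ is an ordering. The algebra $\mathfrak M(P\cup S)$ contains $\mathfrak A$ and $v_E^*\notin\mathfrak A$, so it equals $\mathfrak M$. Thus $S=R$ almost everywhere, and $E$ is sparse. Now apply Theorem 5. ∎

**Example.** The implication $(2\Rightarrow1)$ fails without a Cartan masa. In $L^\infty(\mathbb T^2)$, let $\mathfrak B$ be the span of the monomials $z^mw^n$ with $m\in\mathbb Z$ and $n\ge1$. Let $\mathfrak A=H^\infty(z)+\mathfrak B$ be the Hardy algebra of the lexicographic order. It is maximal subdiagonal with diagonal $\mathbb C$, and $\mathfrak B$ is a Krull ideal. The unimodular function
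$$\theta=\frac{w+z/2}{1+\bar zw/2}$$
lies in $z/2+\mathfrak B$, so $\mathfrak A_0=\theta\mathfrak A+\mathfrak B$. For almost every $z$, an element of $\bigcap\theta^n\mathfrak A$ is analytic in $w$ and vanishes to infinite order at $-z/2$. Hence $\theta\mathfrak A$ is also a Krull ideal.

A flow with $H^\infty(\alpha)=\mathfrak A$ would be ergodic. An element of $H^\infty(\alpha)$ restricts to an $H^\infty(\mathbb R)$ function on almost every orbit, so its zero set would be null or conull. But $\mathfrak A$ contains $1_F(z)w$ for every measurable $F\subseteq\mathbb T$. So $\mathfrak A$ is not analytic.

## 4 Weak Closures of Limit Algebras

Let $\mathcal A=\varinjlim A_i$ be strongly maximal, and let $\tau$ be a tracial state on $\mathrm C^*(\mathcal A)$. Then $\tau$ corresponds to an $R$-invariant measure $\mu$, and its GNS representation generates the Feldman–Moore algebra $\mathfrak M$ of $(R,\mu)$. The weak closure of $\mathcal A$ is $\mathfrak M(P)$. Indeed, the trace preserving expectations onto the images of the $\mathrm C^*(A_m)$ converge to the identity and carry $\mathfrak M(P)$ into the images of the $A_m$.

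For $m\ge i$, an *$i$-interval* of $A_m$ is a pair $(p,q)$ of diagonal positions such that $e_{pq}$ occurs in the image of an off-diagonal matrix unit of $A_i$. We say that it *starts* at $p$. Chains are formed within a summand of $A_m$. The *weight* of a set $Z$ of positions is $\sum_{p\in Z}\tau(e_{pp})$.

**Theorem 7.** *The weak closure of $\mathcal A$ is analytic if and only if, for every $i$ and $\varepsilon>0$, there is an integer $N$ with the following property. For each $m\ge i$ there is a set $Z$ of diagonal positions of $A_m$, of weight at least $1-\varepsilon$, such that no $i$-interval starting in $Z$ contains a chain of more than $N$ $i$-intervals starting in $Z$.*

*Proof.* Suppose that a Borel cocycle $c$ defines $P$ almost everywhere. Since $R_i$ has finite classes, there are a constant $C$ and a set $W$ with $\mu(W)\ge1-\varepsilon$ such that $C^{-1}\le c(x,y)\le C$ whenever $(x,y)\in P_0\cap R_i$ and $x\in W$.

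Consider a summand of $A_m$ of positive weight. Each $R_m$-class belonging to it is a copy of its set of positions, and the conditional measure on the class is uniform. Choose such a class on which $c$ defines the order and in which the proportion of points of $W$ is at least the average. Put the positions of those points into $Z$. Doing this for each summand gives a set of weight at least $1-\varepsilon$, for which any $N\ge C^2$ works.

Conversely, assume the condition and fix $i$, $\varepsilon$ and $N$. Let $\chi_m$ be the indicator of the clopen subset of $X$ determined by the set $Z$ at stage $m$. Suppose that $(x,y)\in P_0\cap R_i$ contains a chain $(x_1,y_1),\dots,(x_r,y_r)$ from $P_0\cap R_i$. For large $m$ all these points lie in one $R_m$-class, and so
$$\sum_{j=1}^r\chi_m(x_j)\le N+r\,(1-\chi_m(x)).\tag{1}$$

By weak compactness in $L^2(\mu)$ and Mazur's theorem, there are convex combinations of $\{\chi_m:m\ge n\}$ which converge almost everywhere, as $n\to\infty$, to a function $\chi$. Then $\int\chi\,d\mu\ge1-\varepsilon$, and (1) holds for $\chi$ on an invariant conull set. The set $W=\{\chi\ge3/4\}$ has measure at least $1-4\varepsilon$. If $x$ and all the $x_j$ lie in $W$, then $3r/4\le N+r/4$, so $r\le2N$.

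For each $i$, take such a set $W_i$ with $\mu(W_i)\ge1-2^{-i}$, and let $2N_i$ be the corresponding bound. After discarding an invariant null set, each point lies in $W_i$ for all large $i$. The sets
$$E_k=\{(x,y)\in P_0\cap R_k:x\in W_i\text{ for all }i\ge k\}$$
then cover $P_0$. Given $k$ and an interval $(x,y)$, choose $i\ge k$ with $(x,y)\in R_i$ and $x\in W_i$. Then $N_{E_k}(x,y)\le2N_i$. So each $E_k$ is sparse, and Theorem 5 applies. ∎

**Example.** Take $A_i=T_{2^i}$, with the embeddings
$$\begin{bmatrix}A&B\\0&C\end{bmatrix}\longmapsto\begin{bmatrix}A\oplus A&B\oplus B\\0&C\oplus C\end{bmatrix},$$
where the blocks have equal size. The norm limit is known not to be analytic [SV, Example 3.2]; see also [DH, Section 5].

Take $i=2$ and $\varepsilon=1/8$. Any admissible $Z$ contains at least half of the $2^{m-2}$ positions in the image of $e_{11}$. The copy of $e_{13}$ starting at the first of these positions contains the copies of $e_{12}$ starting at all of them, and those copies form a chain. So even the tracial weak closure is not analytic.

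## 5 Continuous Cocycles

A continuous cocycle must also respect limits of inequalities between lengths. A separation argument shows that this accounts for all the obstructions.

Let $F_n$ be the space of $R_n$-invariant functions in $C(X,\mathbb R)$. Let $V_n$ be its annihilator in the real measures on $X$, and put $V=\bigcup V_n$. Let $Q$ be the smallest convex cone in $V$ such that

- $\delta_y-\delta_x\in Q$ whenever $x\preceq y$;
- for each $n$, $Q\cap V_n$ is closed under weak\* limits of sequences.

**Proposition 8.** *A strongly maximal TAF algebra is analytic if and only if $\delta_x-\delta_y\notin Q$ whenever $x\prec y$.*

*Proof.* On $R_n$, a continuous cocycle has the form $b(y)-b(x)$, with $b$ continuous and unique modulo $F_n$. Thus the continuous cocycles form the separable Fréchet space $\mathcal Z=\varprojlim C(X,\mathbb R)/F_n$. Its dual is $V$, and $\langle c,\delta_y-\delta_x\rangle=c(x,y)$. A continuous cocycle defining $P$ is nonnegative on $Q$, which proves necessity.

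The polar of a neighbourhood of $0$ in $\mathcal Z$ is a bounded subset of some $V_n$, so it is weak\* compact and metrizable. It therefore meets $Q$ in a closed set. By the Krein–Šmulian theorem for Fréchet spaces, $Q$ is weak\* closed.

Under the stated condition, the Hahn–Banach theorem gives, for each interval, a continuous monotone cocycle which is positive at that interval. Countably many of the resulting open sets $\{c>0\}$ cover $P_0$. A sum of these cocycles with sufficiently small positive coefficients converges in $\mathcal Z$ and defines $P$. ∎

## 6 The Complexity of Analyticity

Let $\Sigma=\{0,1,\dots,5\}$ and $X_n=\{1,2,3\}\times\Sigma^n$ for $n\ge1$. Let $\mathcal P$ be the compact metrizable space of sequences of total orders on the sets $X_n$ such that $a<b$ implies $aj<bj$ for every digit $j\in\Sigma$.

Each element of $\mathcal P$ is a presentation of a triangular UHF algebra $\varinjlim T_{3\cdot6^n}$, with embeddings $e_{a,b}\mapsto\sum_je_{aj,bj}$. All these presentations have the same space $X=\{1,2,3\}\times\Sigma^{\mathbb N}$, and $R$ is always tail equivalence. By Theorem 7, those with analytic tracial weak closure form a Borel subset of $\mathcal P$. We now show that the norm closure behaves differently.

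**Prescribing Overlaps.** For a binary sequence $q$, let $\bar q\in\{2,3\}^{\mathbb N}$ be obtained by adding $2$ to each digit. A *test* is a triple $(p,q,s)$, where $p,q\in\{0,1\}^{\mathbb N}$ and $s\in\{+,-,*\}$.

Fix tests $(p_n,q_n,s_n)$ for $n\ge2$. Let $p_n'$ and $q_n'$ be the initial words of length $n-1$ of $p_n$ and $\bar q_n$, respectively. Appending one digit to each, put
$$u_n=p_n'4,\qquad v_n=q_n'5 .$$
Call $u_nt$ and $v_nt$ *partners*, for any empty, finite or infinite word $t$. The cylinders of all the $u_n$ and $v_n$ are pairwise disjoint, as one sees from the position and value of the first digit exceeding $3$. In particular, a word has at most one partner.

**Lemma 9.** *There are functions $a_n:\Sigma\to\mathbb Z$, each depending on only finitely many tests, with the following property. If $h(w)=\sum_na_n(w_n)$, then two distinct finite words of the same length have the same value of $h$ exactly when they are partners.*

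*Proof.* Put $a_1(j)=10^j$. For $n\ge2$, let $H$ be the maximum of $|h|$ on $\Sigma^{n-1}$, let $B=13H$, and put
$$a_n(j)=10^jB\quad(j\le4),\qquad a_n(5)=10^4B+h(p_n')-h(q_n').$$
Then $h(u_n)=h(v_n)$. If $w\in\Sigma^n$ ends in $j$, then
$$|h(w)-10^{\min(j,4)}B|\le3H.\tag{2}$$

We claim that if $y\in\{0,1\}^n$, $y'\in\{2,3\}^n$ and $w,w'\in\Sigma^n$ satisfy $h(w)-h(w')=h(y)-h(y')$, then $w=y$ and $w'=y'$. A nonzero difference of two powers of $10$ determines both exponents, which settles $n=1$. For $n\ge2$, the same fact, together with (2) and $12H<B$, shows that $w$ and $w'$ end in the same digits as $y$ and $y'$. Delete these digits and use induction.

Now let two distinct words have the same length and the same value of $h$. Delete their longest common final segment. The remaining words have length $n\ge2$, since $a_1$ is injective. By (2), they end in $4$ and $5$. By the claim, the words preceding these digits are $p_n'$ and $q_n'$. ∎

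Order $X_n$ by putting $(i,w)<(j,w')$ if $h(w)<h(w')$, or if $w=w'$ and $i<j$. It remains to interleave the six points over a pair of partners. Write $i$ for $(i,u_kt)$ and $i'$ for $(i,v_kt)$, and use the pattern selected by $s_k$:
$$\begin{array}{ll}
+:&1<1'<2'<2<3<3',\\
-:&1'<1<2<2'<3<3',\\
*:&1<1'<2'<3'<2<3.
\end{array}\tag{3}$$
These orders are total and are preserved when a common digit is appended. So they give an element of $\mathcal P$. For tail equivalent $y,y'\in\Sigma^{\mathbb N}$, put
$$d(y,y')=\sum_n\big(a_n(y_n')-a_n(y_n)\big).$$
This is a continuous integer-valued cocycle. It vanishes exactly when $y$ and $y'$ are equal or are partners.

**Lemma 10.** *For any sequence of tests, the limit algebra $\mathcal A$ is spanned by its order preserving normalizers. Every set $[x,x']$ is finite. Consequently the norm-closed powers of the off-diagonal ideal $\mathcal A_0$ have zero intersection, and the tracial weak closure of $\mathcal A$ is analytic.*

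*Proof.* Let $a=(i,w)\in X_n$, and let $t\ne t'$ be tail equivalent. The words $wt$ and $wt'$ have the same first digit, so they are not partners. The order of $at$ and $at'$ is therefore given by the sign of $d(wt,wt')$, which does not depend on $a$. Hence every matrix unit is order preserving.

On the class of $(i,y)$, the function $(j,y')\mapsto d(y,y')$ is nondecreasing and takes each integer value at most six times. So every $[x,x']$ is finite. As a function on $R$, an element of $\mathcal A_0^n$ vanishes at $(x,x')$ unless $[x,x']$ has more than $n$ points. Thus $\bigcap\mathcal A_0^n=0$. Finally, $P_0$ is itself sparse, so Theorem 5 applies. ∎

**Coding Compact Sets.** Let $K\subseteq\{0,1\}^{\mathbb N}$ be compact. For each finite binary word $w$, including the empty word, and each sign $s\in\{+,-\}$, take the tests

(a) $(w0^\infty,\,w0^\infty,\,s)$;

(b) $(w01^\infty,\,w10^\infty,\,s)$;

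(c) $(w0^\infty,\,w1^\infty,\,s)$ if the cylinder of $w$ misses $K$, and otherwise test (a) again.

Take also the single test

(d) $(0^\infty,\,1^\infty,\,*)$.

List the tests by a scheme independent of $K$ in which each occurs infinitely often. Let $\mathcal A_K$ be the resulting algebra. Its presentation depends continuously on $K$, since missing a given cylinder is a clopen condition in the Vietoris topology.

A subset of a Polish space is $\boldsymbol\Sigma^1_1$ if it is a projection of a Borel set. Such a set is *complete* if every $\boldsymbol\Sigma^1_1$ subset of a zero-dimensional Polish space is a continuous preimage of it. Complete sets are not Borel. By a theorem of Hurewicz, the uncountable compact subsets of $\{0,1\}^{\mathbb N}$ form a complete $\boldsymbol\Sigma^1_1$ set [Ke, 27.5].

**Theorem 11.** *The algebra $\mathcal A_K$ is analytic if and only if $K$ is uncountable. Hence the presentations in $\mathcal P$ with analytic limit form a complete $\boldsymbol\Sigma^1_1$ set. No Borel condition on presentations characterizes analyticity, even among the algebras with all the properties in Lemma 10.*

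*Proof.* Let $\beta(p)=\sum_n p(n)2^{-n}$ be the value of a binary sequence $p$. Let $I_w$ be the image under $\beta$ of the cylinder of $w$.

*Necessity.* Let a continuous cocycle $c$ define $P$, and put
$$\varphi(y)=c\big((1,y),(2,y)\big),\qquad\psi(y)=c\big((1,y),(3,y)\big).$$
These functions are continuous, and $\varphi<\psi$. Let $n\to\infty$ through the indices at which a test $(p,q,s)$ occurs. Then $u_n0^\infty\to p$ and $v_n0^\infty\to\bar q$. The patterns (3) give
$$\varphi(p)\ge\varphi(\bar q),\qquad\varphi(p)\le\varphi(\bar q),\qquad\varphi(p)\ge\psi(\bar q)$$
for $s=+$, $s=-$ and $s=*$, respectively.

By (a) and continuity, $\varphi(p)=\varphi(\bar p)$ for every binary $p$. By (b), $\varphi(p)=\gamma(\beta(p))$ for a continuous function $\gamma$ on $[0,1]$. If the cylinder of $w$ misses $K$, then (c), applied to all extensions of $w$, shows that $\gamma$ is constant on $I_w$. By (d), $\gamma(0)>\gamma(1)$.

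The range of $\gamma$ is thus a nondegenerate interval. Every point outside $\beta(K)$ lies in one of the countably many intervals $I_w$ on which $\gamma$ is constant. So $\gamma(\beta(K))$ is uncountable, and hence so is $K$.

*Sufficiency.* If $K$ is uncountable, choose a nonatomic probability measure $\nu$ on $\beta(K)$, and put $\gamma(t)=2-\nu[0,t]$. Then $\gamma$ is continuous, $\gamma(0)=2$ and $\gamma(1)=1$. Also $\gamma(\beta(p))=\gamma(\beta(q))$ for each test of type (a), (b) or (c).

Define $r:\Sigma^{\mathbb N}\to\{0,1\}^{\mathbb N}$ to be $p_n$ on the cylinder of $u_n$, to be $q_n$ on the cylinder of $v_n$, and to be reduction of digits modulo $2$ elsewhere. On the cylinders of $u_n$ and $v_n$, the map $r$ agrees with reduction modulo $2$ in the first $n-1$ digits. So $r$ is a uniform limit of continuous maps. Put $F=\gamma\circ\beta\circ r$, and define a continuous function on $X$ by
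$$b_0(1,y)=0,\qquad b_0(2,y)=F(y),\qquad b_0(3,y)=F(y)+1.$$

The function $b_0$ is nondecreasing along each pattern (3). For the signs $\pm$, this is because $F$ agrees on the two partners. For $*$, the six values are $0,0,1,2,2,3$.

On each of the six clopen sets lying over the cylinders of $u_n$ and $v_n$, add $j/(10n)$ to $b_0$, where $j\in\{1,\dots,6\}$ is the place of that set in the pattern $s_n$. These corrections have disjoint supports and tend uniformly to zero. The resulting function $b$ is therefore continuous, and $0\le b<4$. It is strictly increasing on the six points over each pair of partners, and on the three points over each word without a partner.

It follows that
$$c\big((i,y),(j,y')\big)=4\,d(y,y')+b(j,y')-b(i,y)$$
is a continuous cocycle which is strictly positive on every interval. So $\mathcal A_K$ is analytic.

*Complexity.* For each $n$, strict positivity of $c$ on the compact set $P_0\cap R_n$ is an open condition on $\mathcal P\times\mathcal Z$. The presentations with analytic limit are thus the projection of a $G_\delta$ set. The continuous map from $K$ to the presentation of $\mathcal A_K$, together with Hurewicz's theorem, shows that this set is complete. The last assertion follows because every $\mathcal A_K$ satisfies Lemma 10. ∎
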